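\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{definition}
\swapnumbers
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Defn}[equation]{Definition}
\newtheorem{Facts}[equation]{Facts}
\newtheorem{Example}[equation]{Example}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
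\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cay}{cay}
\DeclareMathOperator{\tr}{tr}

\title{Orbit modules and supercharacter theories for\\ $p$-Sylow subgroups of finite classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $U$ be a $p$-Sylow subgroup of a finite classical group of type $\fB_n$, $\fC_n$ or $\fD_n$ in odd characteristic $p$. Guo, Jedlitschky and Dipper split the Andr\'e-Neto supercharacters of $U$ into orbit characters, except for the symplectic ones involving long roots. We remove this exception and give a basis of the homomorphisms between any two of the resulting orbit modules. This yields an isomorphism criterion and a parametrisation of the irreducible constituents by the simple modules of explicit twisted group algebras. We also classify all orbits on the monomial basis of $\C U$. Finally we show that the orbit characters form a supercharacter theory only for $n\le2$ and for $\fD_3$, and we decide which of their natural coarsenings do. In type $\fD_n$ one of these strictly refines the theory of Panov.
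\end{abstract}

\section{Introduction}

Kirillov's orbit method labels the irreducible representations of a nilpotent Lie group by coadjoint orbits. For the finite unitriangular groups no manageable list of orbits or characters can be expected, and Andr\'e \cite{A1} and Yan \cite{Yan} therefore studied coarser objects. Diaconis and Isaacs \cite{DI} distilled from this the notion of a supercharacter theory. It consists of a partition of the group into superclasses, one of them $\{1\}$, and of equally many pairwise orthogonal characters which are constant on the superclasses and together contain every irreducible character.

Andr\'e and Neto \cite{AN1,AN2,AN3} found such a theory for the $p$-Sylow subgroups $U$ of the classical groups of types $\fB_n,\fC_n,\fD_n$, $p$ odd. It was generalised in \cite{AFN,Andrews}, and refined in the orthogonal types by Panov \cite{Panov}. Building on the thesis \cite{J}, Guo, Jedlitschky and Dipper \cite{GJD1} constructed a monomial basis of $\C U$ and classified the so-called staircase orbits on it. Their main theorem writes an Andr\'e-Neto supercharacter as a sum of orbit characters, provided none of its defining positions lies on the antidiagonal. Such positions are the long roots of type $\fC_n$, and when they occur the supercharacter is only identified as a summand. In \cite{GJD2} the same authors proved, under the same proviso, that the orbit characters involved are equal or orthogonal. These papers leave open the remaining symplectic case and the classification of all orbits, and \cite{GJD2} calls for a finer supercharacter theory based on monomial orbits.

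The main goal of this paper is to decompose the Andr\'e-Neto supercharacters without any proviso, and to determine how the pieces are related. We regard the rows of a matrix as vectors of the natural module. An orbit is then determined by a partially defined Gram matrix $\gamma$, which quickly gives a list of all orbits (Theorem \ref{allorbits}). For a long root we take the corresponding vector modulo a maximal isotropic subspace. Every Andr\'e-Neto supercharacter is then afforded by a direct sum of orbit modules $M_\gamma$. Our main result, Theorem \ref{main}, shows that the homomorphisms $M_\gamma\to M_\delta$ have a basis indexed by the solutions of $g^t\gamma g=\delta$ in an explicit unitriangular group. It gives the multiplicities, the endomorphism algebras and a parametrisation of the irreducible constituents. The criterion cannot be turned into a list of isomorphism classes without solving the conjugacy problem for all unitriangular groups (Corollary \ref{wild}).

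One would most like the orbit characters to be the supercharacters of a supercharacter theory. In the final section we prove that this is false except for $n\le2$ and $\fD_3$. We also find exactly how far the Gram matrices must be truncated to make it true (Theorem \ref{threshold}).

In type $\mathfrak A$, endomorphism algebras and constituents of supercharacters were studied in \cite{A2,DG,Marberg}. Theorem \ref{main} is a counterpart of Marberg's reduction to crossing algebras \cite{Marberg}. The constituents for $U$ were related to those in type $\mathfrak A$ through the Glauberman correspondence in \cite{AFN}; we do not use this. Our intertwining operators extend the restricted row operations of \cite{Yan,GJD1}. The use of the Cayley map, and of groups acting on the Lie algebra by congruence, follows \cite{AFN,Andrews,Panov}.

\section{$p$-Sylow subgroups and Gram data}

Let $q$ be a power of the odd prime $p$, and fix a nontrivial character $\theta$ of $(\F_q,+)$. Put $N=2n+1$ in type $\fB_n$ and $N=2n$ in types $\fC_n,\fD_n$, and write $\bar i=N+1-i$. Let $\epsilon=-1$ in type $\fC_n$ and $\epsilon=1$ otherwise. On $E=\F_q^N$, with natural basis $e_1,\dots,e_N$, consider the bilinear form given by
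\[
\la w,v\ra=\epsilon\la v,w\ra,\qquad \la e_i,e_{\bar i}\ra=1\ \text{ for } i\le \bar i,\qquad \la e_i,e_j\ra=0\ \text{ for } j\ne\bar i .
\]
Let $E_i$ be the span of $e_1,\dots,e_i$, so that $E_i^\perp=E_{N-i}$, and put $E_i^\circ=e_i+E_{i-1}$. Let $\fn$ be the algebra of strictly upper triangular $N\times N$-matrices and $\widetilde U=1+\fn$. Then $U$ is the group of isometries in $\widetilde U$. We write $z^R$ for the adjoint of a matrix $z$, and put $\fu=\{z\in\fn\mid z^R=-z\}$.

A basis $f_1,\dots,f_N$ of $E$ is {\bf triangular} if $f_k\in E_k^\circ$ for all $k$. In that case $\la f_k,f_l\ra=\la e_k,e_l\ra$ whenever $k+l\le N+1$. Suppose instead that $k+l>N+1$, and that $k\neq l$ if $\epsilon=-1$. A {\bf move} $(k,l)$ replaces $f_k$ by $f_k+sf_{\bar l}$ for some $s\in\F_q$. The new basis is again triangular.

\begin{Lemma}\label{moves}
A move $(k,l)$ can give $\la f_k,f_l\ra$ any prescribed value. Apart from $\la f_k,f_l\ra$ and $\la f_l,f_k\ra$, it changes only products whose indices have sum greater than $k+l$.
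\end{Lemma}
\begin{proof}
For $r\ne k$ the product $\la f_k,f_r\ra$ changes by $s\la f_{\bar l},f_r\ra$. This is $0$ for $r<l$ and $\pm s$ for $r=l$. The product $\la f_k,f_k\ra$ needs attention only if $\epsilon=1$ and $k\le l$. Then $f_{\bar l}$ is isotropic, and the change is $2s\la f_{\bar l},f_k\ra$. This is $0$ for $k<l$ and $2s$ for $k=l$.
\end{proof}

\begin{Defn}\label{gram}
Let $D$ be a finite set. For $a\in D$ let integers $0\le c_a<m_a\le N$ be given, the $m_a$ being distinct. Put
\[
\hat X=\prod_{a\in D}E^\circ_{m_a},\qquad Z=\prod_{a\in D}E_{c_a},\qquad X=\hat X/Z .
\]
The group $\widetilde U$ acts transitively on $\hat X$ and on $X$. Let
\[
\cR=\{(a,b)\in D\times D\mid m_a+c_b\le N,\ m_b+c_a\le N\}.
\]
A {\bf Gram datum} is a function $\gamma:\cR\to\F_q$ such that $\gamma_{ba}=\epsilon\gamma_{ab}$, and $\gamma_{ab}=\la e_{m_a},e_{m_b}\ra$ whenever $m_a+m_b\le N+1$. The set of Gram data is denoted by $\Gamma$. If $x\in X$ is the class of $v=(v_a)$, then $\gamma(x)_{ab}=\la v_a,v_b\ra$ defines a Gram datum which depends only on $x$. We put $X_\gamma=\{x\in X\mid\gamma(x)=\gamma\}$.\hfill$\square$
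\end{Defn}

The following is a version of Witt's theorem.

\begin{Theorem}\label{witt}
The sets $X_\gamma$, $\gamma\in\Gamma$, are the orbits of $U$ on $X$. Each has $|X|/|\Gamma|$ elements.
\end{Theorem}
\begin{proof}
Clearly $X_\gamma$ is $U$-stable. Given $x,x'\in X_\gamma$, extend representatives $v,v'$ to triangular bases $f,f'$ with $f_{m_a}=v_a$ and $f'_{m_a}=v'_a$. Call a move $(k,l)$ on $f$ {\bf admissible} if $k$ is none of the $m_a$, or if $k=m_a$ and $\bar l\le c_a$. Such a move does not change $x$. If neither $(k,l)$ nor $(l,k)$ is admissible, then $(k,l)=(m_a,m_b)$ with $(a,b)\in\cR$, and so $\la f_k,f_l\ra=\la f'_k,f'_l\ra$ already. Go through the pairs $\{k,l\}$ in order of increasing $k+l$. By \ref{moves}, admissible moves make the Gram matrices of $f$ and $f'$ equal. The linear map $f_k\mapsto f'_k$ then lies in $U$ and takes $x$ to $x'$.

Using all moves in the same order, we see that every $\epsilon$-symmetric matrix with the standard entries for $k+l\le N+1$ is the Gram matrix of a triangular basis. It belongs to exactly $|U|$ such bases. Hence every $\gamma\in\Gamma$ comes from the same number of triangular bases. So does every $x\in X$, and the last claim follows.
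\end{proof}

\section{Classification of orbits}

Let $d_i=N-i$ in types $\fB_n,\fD_n$ and $d_i=N+1-i$ in type $\fC_n$. Put $\Delta=\{(i,j)\mid i<j\le d_i\}$, and let $V$ be the space of matrices supported on $\Delta$. For $A\in V$ and $1\le i\le n$ we read row $i$ as an element $A_i$ of $E_{d_i}/E_i$.

By \cite[Section 3]{GJD1}, $\C U$ has a monomial basis $\{[A]\mid A\in V\}$. Its orbits are those of the action $(A_i)\mapsto(uA_i)$. The module of the orbit of $A$ is induced from the character $u\mapsto\theta(\sum_{(i,j)\in\Delta} A_{ij}u_{ij})$ of the stabiliser of $A$.

Call $D\subseteq\Delta$ a {\bf staircase} if its elements $a=(i_a,m_a)$ lie in distinct rows and in distinct columns. In this section we apply \ref{gram} with $c_a=i_a$. Put $m(i)=m_a$ if $i=i_a$, and $m(i)=i$ if $D$ does not meet row $i$. Let
\[
I(D)=\{(i,b)\mid 1\le i\le n,\ b\in D,\ i_b<i,\ m(i)<m_b\le d_i\}.
\]
Given $\alpha\in(\F_q^*)^D$, $t\in\F_q^{I(D)}$ and $x=v+Z\in X$, define $A\in V$ by
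\begin{equation}\label{rows}
A_i=\sum_{a:\,i_a=i}\alpha_av_a+\sum_{b:\,(i,b)\in I(D)}t_{ib}v_b+E_i .
\end{equation}

\begin{Theorem}\label{allorbits}
Every $A\in V$ has the form \eqref{rows} for exactly one quadruple $(D,\alpha,t,x)$. The $U$-orbits on the monomial basis of $\C U$ are in bijection with the quadruples $(D,\alpha,t,\gamma)$, $\gamma\in\Gamma$.
\end{Theorem}
\begin{proof}
Suppose the data have been determined in the rows above row $i$. The vectors $v_b$ with $i_b<i<m_b\le d_i$ are then known modulo $E_i$, and they have distinct last nonzero coordinates. Subtract multiples of them from $A_i$ as long as its last nonzero coordinate is in one of these positions $m_b$. We end either with $0$, or with $\alpha_av_a$, where $v_a\in E^\circ_{m_a}$ and $m_a$ is a new column. This is an expression \eqref{rows}. Comparing coordinates from the last one downwards shows that it is the only one. The action of $u\in U$ leaves $D,\alpha,t$ unchanged and replaces $x$ by $ux$. Now apply \ref{witt}.
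\end{proof}

The orbits with $t=0$ are the staircase orbits. For these the theorem is the classification of \cite[Section 6]{GJD1}, with Gram data in place of cores.

\section{Andr\'e-Neto modules}

A set $\cD$ of positions $(i,j)$, $i<j$, is {\bf basic} if it is stable under $(i,j)\mapsto(\bar j,\bar i)$, has at most one element in each row and each column, and in the orthogonal types avoids the antidiagonal. It is determined by the staircase $D=\cD\cap\Delta$. A {\bf basic pair} $(D,\alpha)$ consists of such a staircase and of $\alpha\in(\F_q^*)^D$. We call $a\in D$ {\bf antidiagonal} if $m_a=\bar i_a$, and {\bf ordinary} otherwise. The Andr\'e-Neto supercharacter of $(D,\alpha)$ is a product $\xi_{D,\alpha}=\prod_{a\in D}\xi^a_{\alpha_a}$ of elementary characters. We use the following known results.

\begin{Facts}\label{facts}\quad
\begin{itemize}
\item[1)] The $\xi_{D,\alpha}$ are the supercharacters of a supercharacter theory of $U$ \cite{AN2,AN3}. In particular, each irreducible character occurs in exactly one of them, and the regular character is a linear combination of them.
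\item[2)] If $a=(i,m)$ is ordinary, then $\xi^a_\beta$ is afforded by the span of the $[A]$ for which $A$ has only row $i$ nonzero and $A_i\in\beta E_m^\circ/E_i$ \cite[Section 7]{GJD1}.
\item[3)] If $a=(i,\bar i)$, then by definition $\xi^a_\beta$ is induced from the character $\theta(\beta u_{i\bar i})$ of the subgroup $\{u\in U\mid u_{ik}=0\text{ for }i<k\le n\}$.\hfill$\square$
\end{itemize}
\end{Facts}

From now on $(D,\alpha)$ is a basic pair. We apply \ref{gram} with
\[
c_a=i_a\ \text{ for $a$ ordinary},\qquad c_a=n\ \text{ for $a$ antidiagonal}.
\]
For $v\in\hat X$ put $v_a^\vee=e_{\bar i_a}$ if $a$ is ordinary, and $v_a^\vee=v_a$ if $a$ is antidiagonal. For $w\in Z$ let
\[
\lambda_v(w)=\sum_{a\in D}\alpha_a\la w_a,v_a^\vee\ra .
\]
For ordinary $a$ the product $\la w_a,v_a^\vee\ra$ is the $i_a$-th coordinate of $w_a$. The linear form $\lambda_v$ depends only on the class of $v$, because $E_n$ is totally isotropic. Moreover $\lambda_{uv}(uw)=\lambda_v(w)$ for $u\in U$.

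\begin{Defn}
The {\bf Andr\'e-Neto module} $M$ of $(D,\alpha)$ is the complex vector space spanned by symbols $[v]$, $v\in\hat X$, subject to
\[
[v+w]=\theta(\lambda_v(w))[v]\qquad(w\in Z),
\]
with the action $u[v]=[uv]$. It is the direct sum of the lines $L_x=\C[v]$, $x=v+Z\in X$. The stabiliser $U_x$ acts on $L_x$ by the character $\vartheta_x(u)=\theta(\lambda_v(uv-v))$. By \ref{witt}, $M$ is the direct sum of the {\bf orbit modules}
\[
M_\gamma=\bigoplus_{x\in X_\gamma}L_x\qquad(\gamma\in\Gamma).
\]
Their characters $\chi_\gamma$ are called {\bf orbit characters}.\hfill$\square$
\end{Defn}

\begin{Prop}\label{affords}
For every basic pair, $\xi_{D,\alpha}=\sum_{\gamma\in\Gamma}\chi_\gamma$. If all elements of $D$ are ordinary, the $\chi_\gamma$ are the characters of the orbits $(D,\alpha,0,\gamma)$ of \ref{allorbits}, that is, of the main separated orbits of \cite{GJD1}.
\end{Prop}
\begin{proof}
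Suppose all elements are ordinary. Choose the representative $v$ of $x$ so that the first $i_a$ coordinates of each $v_a$ vanish, and let $A$ have the rows $\alpha_av_a$. Then $\lambda_v(uv-v)=\sum_\Delta A_{ij}u_{ij}$ for $u\in U_x$. This proves the second claim.

The module $M$ is the tensor product of the modules of the single positions $a\in D$. So for the first claim we may assume $D=\{a\}$. The ordinary case follows from \ref{facts}, part 2). If $a=(i,\bar i)$, then $\cR$ is empty and $U$ is transitive on $X$. An element $u$ fixes $e_{\bar i}+E_n$ if and only if $u^{-1}$ does, that is, if and only if $\la e_{\bar i},ue_k\ra=\la e_{\bar i},e_k\ra$ for all $k\le n$. So the stabiliser is the subgroup in \ref{facts}, part 3). It acts on $[e_{\bar i}]$ by $\theta(\alpha_au_{i\bar i})$.
\end{proof}

The choice $c_a=i_a$ for all $a$ would give the module of \cite{GJD1}, which is too large when $D$ meets the antidiagonal. Our $M$ is a quotient of it, and each $M_\gamma$ is the image of one of its orbit modules.

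Next we pass to the Lie algebra. The Cayley map $\cay(z)=(1+\frac z2)(1-\frac z2)^{-1}$ is a bijection $\fu\to U$ which commutes with conjugation by $U$. For $x=v+Z$ put
\[
\fu_x=\{z\in\fu\mid zv\in Z\},\qquad \ell_v(z)=\sum_{a\in D}\alpha_a\la zv_a,v_a^\vee\ra\quad(z\in\fu).
\]
A {\bf partner} of $v$ is a tuple $y=(y_a)$ with $y_a\in E^\circ_{\bar i_a}$ for all $a$, and $y_a=v_a$ for antidiagonal $a$. It defines a linear form on $\fu$, namely
\[
\mu_{v,y}(z)=\sum_{a\in D}\alpha_a\la zv_a,y_a\ra .
\]

\begin{Lemma}\label{cayley}
Let $x=v+Z\in X$.
\begin{itemize}
\item[1)] $U_x=\cay(\fu_x)$, and $\vartheta_x(\cay z)=\theta(\ell_v(z))$ for $z\in\fu_x$.
\item[2)] Every linear form on $\fu$ which agrees with $\ell_v$ on $\fu_x$ equals $\mu_{\tilde v,y}$ for some representative $\tilde v$ of $x$ and some partner $y$ of $\tilde v$.
\end{itemize}
\end{Lemma}
\begin{proof}
1) We have $\cay(z)-1=(1-\frac z2)^{-1}z=z+\frac12z^2+\frac14z^3+\cdots$, which gives the first claim. Let $z\in\fu_x$ and $k\ge2$. If $a$ is ordinary, then $z^kv_a\in E_{i_a-1}$ is orthogonal to $e_{\bar i_a}$. If $a$ is antidiagonal, then $\la z^kv_a,v_a\ra=-\la z^{k-1}v_a,zv_a\ra=0$, since both vectors lie in $E_n$. So only the linear term contributes to $\vartheta_x$.

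2) The annihilator of $\fu_x$ is spanned by the forms $z\mapsto\la zv_a,w\ra$ with $a\in D$ and $w\in E_{c_a}^\perp$. Hence the given form is $z\mapsto\sum_a\alpha_a\la zv_a,v_a^\vee+w_a\ra$ with $w_a\in E_{c_a}^\perp$. For ordinary $a$ put $\tilde v_a=v_a$ and $y_a=e_{\bar i_a}+w_a$. For antidiagonal $a$ we have $w_a\in E_n$. Then $\la zw_a,w_a\ra=0$ and $\la zw_a,v_a\ra=\la zv_a,w_a\ra$, so $\tilde v_a=y_a=v_a+\frac12w_a$ will do.
\end{proof}

\section{Homomorphisms between orbit modules}

We first construct endomorphisms of $M$, and then show that they account for all homomorphisms between orbit modules.

For $a,b\in\cD$ write $a\prec b$ if $i_a<i_b$ and $m_a<m_b$. If $a\prec b$ and $b\in D$, then $i_a+m_a<N$. So $a$ is an ordinary element of $D$, and $c_a<i_b\le c_b$.

\begin{Defn}
Let $\fp$ be the algebra of $D\times D$-matrices spanned by the matrix units $e_{ab}$ with $a\prec b$. Those with $m_a\le c_b$ span an ideal $\fp_0$. Put
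\[
P=1+\fp,\qquad P_0=1+\fp_0,\qquad \bar P=P/P_0 .
\]
The group $P$ acts on $\hat X$ from the right by $(vg)_b=\sum_ag_{ab}v_a$.\hfill$\square$
\end{Defn}

This action commutes with $U$ and passes to $X$. As the $m_a$ are distinct, $vg-v\in Z$ holds if and only if $g\in P_0$. Thus $\bar P$ acts freely on $X$.

If $(a,b)\in\cR$, $a'\preceq a$ and $b'\preceq b$, then $(a',b')\in\cR$. So the formula $\gamma.g=g^t\gamma g$ makes sense on $\cR$. It defines an action of $\bar P$ on $\Gamma$ with $\gamma(xg)=\gamma(x).g$. We write $P_\gamma$ and $\bar P_\gamma$ for the stabilisers of $\gamma$.

In the following formulas $\sum'$ runs over the antidiagonal $b\in D$. For $g\in P$ put
\[
\sigma_g(v)={\sum_b}'\alpha_b\la(vg)_b,v_b\ra,\qquad T_g[v]=\theta(\sigma_g(v))\,[vg].
\]

\begin{Lemma}\label{T}
The map $T_g$ is a well defined $U$-automorphism of $M$ taking $M_\gamma$ onto $M_{\gamma.g}$. On $M_\gamma$ we have
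\begin{equation}\label{relations}
T_hT_g=\theta(\omega_\gamma(g,h))\,T_{gh}\quad(g,h\in P),\qquad T_g=\theta(\zeta_\gamma(g))\quad(g\in P_0),
\end{equation}
where
\begin{align*}
\omega_\gamma(g,h)&={\sum_b}'\alpha_b\sum_{a,a'\prec b}(gh-g)_{ab}\,\gamma_{aa'}\,g_{a'b},\\
\zeta_\gamma(g)&=\sum_{b\text{ ordinary},\ m_a=i_b}\alpha_bg_{ab}+2{\sum_b}'\alpha_b\sum_{a\prec b,\ m_a\le n}g_{ab}\gamma_{ab}.
\end{align*}
\end{Lemma}
\begin{proof}
For $T_g$ to be well defined we need
\[
\sigma_g(v+w)+\lambda_{vg}(wg)=\sigma_g(v)+\lambda_v(w)\qquad(w\in Z).
\]
We compare the terms belonging to $b\in D$. Since $(wg)_b\equiv w_b$ modulo $E_{i_b-1}$, the ordinary terms agree. Let $b$ be antidiagonal. All vectors involved lie in $E_{m_b}=E_{i_b-1}^\perp$, so we may replace $(wg)_b$ by $w_b$. With $v'=(vg)_b$, what remains to be checked is
\[
\la v'+w_b,v_b+w_b\ra+\la w_b,v'\ra=\la v',v_b\ra+\la w_b,v_b\ra ,
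\]
and this holds because the form is alternating. As $\sigma_g$ is $U$-invariant, $T_g$ commutes with $U$. It maps $L_x$ onto $L_{xg}$.

Using again that the form is alternating, we get
\[
\sigma_g(v)+\sigma_h(vg)-\sigma_{gh}(v)={\sum_b}'\alpha_b\la(vgh-vg)_b,(vg-v)_b\ra .
\]
For $a,a'\prec b$ we have $m_a<\bar i_b$ and $c_{a'}<i_b$, and symmetrically, so $(a,a')\in\cR$. Hence the right hand side is $\omega_\gamma(g,h)$.

Finally, for $g\in P_0$ the vector $[v]$ is multiplied by $\theta(\sigma_g(v)+\lambda_v(vg-v))$. This is $\theta(\zeta_\gamma(g))$; the pairs $(a,b)$ in its second sum lie in $\cR$.
\end{proof}

The converse rests on the fact that the form $\mu_{v,y}$ determines $v$ up to $P$ and $Z$.

\begin{Lemma}\label{unique}
Let $v,v'\in\hat X$ have partners $y,y'$. If $\mu_{v,y}=\mu_{v',y'}$, then $v'\in vP+Z$.
\end{Lemma}
\begin{proof}
Put $\mu=\mu_{v,y}$. For $z\in\fn$ let
\[
\tilde\mu(z)=\mu(z-z^R)=\sum_{a\in D}\alpha_a\big(\la zv_a,y_a\ra-\epsilon\la zy_a,v_a\ra\big).
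\]
For antidiagonal $a$ the summand is $2\alpha_a\la zv_a,v_a\ra$. For ordinary $a$ we attach its first term to $a$ and its second term to the mirror position $(\bar m_a,\bar i_a)$. This gives
\[
\tilde\mu(z)=\sum_{b\in\cD}\phi_b(zf_b).
\]
Here $f_b\in E^\circ_{m_b}$, and $f_b=v_b$ for $b\in D$. The linear form $\phi_b$ on $E$ vanishes on $E_{i_b-1}$, and $\phi_b(e_{i_b})$ is a nonzero scalar depending only on $(D,\alpha)$ and $b$.

Fix $a\in D$ and put $i=i_a$. If $e\in E_i$ and $\psi$ is a linear form on $E$ vanishing on $E_i$, then $z=\psi(\,\cdot\,)e$ lies in $\fn$, and $\tilde\mu(z)=\psi(\sum_b\phi_b(e)f_b)$. Hence the map
\[
F:E_i\to E/E_i,\qquad e\mapsto\sum_{b\in\cD}\phi_b(e)f_b+E_i
\]
depends only on $\mu$. The $\phi_b$ with $i_b<i$ are linearly independent on $E_{i-1}$, and the others vanish there. So $F(E_{i-1})$ is spanned by the $f_b$ with $i_b<i$. Moreover $F(e_i)\equiv\phi_a(e_i)v_a$ modulo $F(E_{i-1})$. The same holds for $(v',y')$, and therefore
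\[
v'_a-v_a\in\sum_{b\in\cD,\ i_b<i}s_bf_b+E_i
\]
for certain scalars $s_b$. The left hand side lies in $E_{m_a-1}$, and the $m_b$ are distinct. So $s_b\ne0$ forces $m_b<m_a$, that is, $b\prec a$. Such $b$ lie in $D$ and have $f_b=v_b$. As $a$ was arbitrary, the lemma follows.
\end{proof}

\begin{Lemma}\label{compatible}
Let $x,x'\in X$. If $\vartheta_x$ and $\vartheta_{x'}$ agree on $U_x\cap U_{x'}$, then $x'\in x\bar P$.
\end{Lemma}
\begin{proof}
Let $v,v'$ be representatives. By \ref{cayley}, part 1), $\theta\circ\ell_v$ and $\theta\circ\ell_{v'}$ agree on the subspace $\fu_x\cap\fu_{x'}$. Hence so do $\ell_v$ and $\ell_{v'}$. So some linear form on $\fu$ agrees with $\ell_v$ on $\fu_x$ and with $\ell_{v'}$ on $\fu_{x'}$. Apply \ref{cayley}, part 2), to both $x$ and $x'$, and then \ref{unique}.
\end{proof}

We can now prove the main result.

\begin{Theorem}\label{main}
Let $U$ be of type $\fB_n$, $\fC_n$ or $\fD_n$, let $(D,\alpha)$ be any basic pair, and let $\gamma,\delta\in\Gamma$.
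\begin{itemize}
\item[1)] The maps $T_g$, with one $g$ for each coset $gP_0$ such that $\gamma.g=\delta$, form a basis of $\Hom_U(M_\gamma,M_\delta)$. Thus $M_\gamma\cong M_\delta$ if $\gamma$ and $\delta$ lie in one $P$-orbit, and otherwise the two modules have no common constituent.
\item[2)] The algebra $\cH_\gamma=\End_U(M_\gamma)$ is generated by the $T_g$, $g\in P_\gamma$, with defining relations \eqref{relations}. It is a twisted group algebra of $\bar P_\gamma$.
\item[3)] The irreducible constituents $\psi_{\gamma,\rho}$ of $\chi_\gamma$ are indexed by the simple $\cH_\gamma$-modules $\rho$. With $\gamma$ running through representatives of the $P$-orbits on $\Gamma$, they are pairwise distinct and
\[
\xi_{D,\alpha}=\sum_\gamma[\bar P:\bar P_\gamma]\,\chi_\gamma,\qquad
\chi_\gamma=\sum_\rho(\dim\rho)\,\psi_{\gamma,\rho},\qquad
\psi_{\gamma,\rho}(1)=\frac{|X|\dim\rho}{|\Gamma|\,|\bar P_\gamma|}.
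\]
As $(D,\alpha)$ varies, each irreducible character of $U$ appears exactly once in this list.
\end{itemize}
\end{Theorem}
\begin{proof}
1) Fix $x=v+Z\in X_\gamma$. Since $[v]$ generates $M_\gamma$, a homomorphism $T$ is determined by $T[v]$. Suppose $T[v]$ has a nonzero component in $L_{x'}$. Applying $u\in U_x\cap U_{x'}$ and comparing these components gives $\vartheta_x(u)=\vartheta_{x'}(u)$. By \ref{compatible}, $x'=xg$ for some $g\in P$, and then $\gamma.g=\delta$. The line $L_{xg}$ is spanned by $T_g[v]$, and different cosets $gP_0$ give different lines. So the given maps form a basis. Each of them is an isomorphism by \ref{T}.

2) The algebra defined by these generators and relations is spanned by $|\bar P_\gamma|$ elements. By part 1) it maps onto $\cH_\gamma$, which has dimension $|\bar P_\gamma|$.

3) The first formula follows from \ref{affords} and part 1). As a module for $U$ and $\cH_\gamma$ together, $M_\gamma$ is the direct sum of the products $S_\rho\otimes\rho$, where the $S_\rho$ are pairwise non-isomorphic simple $U$-modules. This is the second formula. Since $\bar P_\gamma$ acts freely on $X_\gamma$, the $\cH_\gamma$-module $M_\gamma$ is free of rank $|X_\gamma|/|\bar P_\gamma|$. So it contains $\rho$ with multiplicity $\dim\rho\cdot|X_\gamma|/|\bar P_\gamma|$, and this number is $\dim S_\rho$. With \ref{witt} we obtain the third formula. The last claim follows from \ref{facts}, part 1).
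\end{proof}

When $D$ avoids the antidiagonal, the alternative ``isomorphic or without common constituent'' is the main theorem of \cite{GJD2}. In that case $\omega_\gamma=0$, and the $\rho$ correspond to the irreducible characters of $P_\gamma$ lying over the linear character $\theta\circ\zeta_\gamma$ of $P_0$.

Irreducibility can be decided by linear algebra.

\begin{Cor}\label{irr}
Let $\fp_\gamma=\{\eta\in\fp\mid\eta^t\gamma+\gamma\eta=0\text{ on }\cR\}$. Then
\[
\la\chi_\gamma,\chi_\gamma\ra=q^{\dim\fp_\gamma-\dim\fp_0},\qquad \la\xi_{D,\alpha},\xi_{D,\alpha}\ra=|\Gamma|\,|\bar P| .
\]
In particular, $M_\gamma$ is irreducible if and only if $\fp_\gamma=\fp_0$.
\end{Cor}
\begin{proof}
The map $\eta\mapsto(1+\frac\eta2)(1-\frac\eta2)^{-1}$ is a bijection $\fp\to P$. The image of $\eta$ fixes $\gamma$ if and only if $\gamma.(1+\frac\eta2)=\gamma.(1-\frac\eta2)$, that is, $\eta\in\fp_\gamma$. Both formulas now follow from \ref{main}, part 1).
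\end{proof}

\begin{Example}
In type $\fB_3$ let $D=\{a,b\}$ with $a=(1,4)$ and $b=(2,5)$. Here $\gamma_{aa}=1$, while $\gamma_{ab}$ and $\gamma_{bb}$ are free. The element $1+se_{ab}$ sends $(\gamma_{ab},\gamma_{bb})$ to $(\gamma_{ab}+s,\gamma_{bb}+2s\gamma_{ab}+s^2)$. So the $q^2$ orbit modules are irreducible of degree $q^2$. They fall into $q$ isomorphism classes, distinguished by $\gamma_{bb}-\gamma_{ab}^2$.\hfill$\square$
\end{Example}

In general the $P$-orbits on $\Gamma$ are at least as hard to list as the conjugacy classes of the group $U_k(q)$ of unitriangular $k\times k$-matrices.

\begin{Cor}\label{wild}
Let $n\ge8k$. There are a basic pair and Gram data $\gamma(B)$, indexed by the $k\times k$-matrices $B$, such that $M_{\gamma(B)}\cong M_{\gamma(B')}$ if and only if $B$ and $B'$ are conjugate under $U_k(q)$. Moreover $\cH_{\gamma(B)}$ is the group algebra of the centraliser of $B$ in $U_k(q)$.
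\end{Cor}
\begin{proof}
Let $D$ consist of the positions $\big((r-1)k+s,\ N-4k-rk+s\big)$ with $1\le r\le4$ and $1\le s\le k$. They are ordinary and come from a basic set. The order $\prec$ consists of four mutually incomparable chains, one for each $r$. So $P=U_k(q)^4$, and $P_0=1$. Every $\epsilon$-symmetric $D\times D$-matrix is a Gram datum.

Let $J$ be the antidiagonal $k\times k$ permutation matrix. Let $\gamma(B)$ have $k\times k$-blocks $\gamma_{12}=\gamma_{23}=\gamma_{34}=J$ and $\gamma_{14}=JB$, the blocks forced by $\epsilon$-symmetry, and zeros elsewhere. An element $(g_1,g_2,g_3,g_4)$ preserves the three blocks $J$ if and only if $g_2=Jg_1^{-t}J$, $g_3=g_1$ and $g_4=g_2$. It then replaces $B$ by $g_2^{-1}Bg_2$. Now apply \ref{main}.
\end{proof}

\section{Supercharacter theories}

Finally we ask whether the orbit characters, or natural sums of them, admit superclasses.

\begin{Defn}
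Let $2\le j\le n$. The {\bf $j$-truncation} of a Gram datum is its restriction to the pairs $(a,b)\in\cR$ with $m_a,m_b\le\bar j$. The group $P$ acts on the $j$-truncations. For an orbit $\Sigma$ of this action, let $\chi_\Sigma$ be the sum of the $\chi_\gamma$ over all $\gamma$ whose $j$-truncation lies in $\Sigma$. Let $\cX_j$ be the set of all $\chi_\Sigma$, for all basic pairs.\hfill$\square$
\end{Defn}

By \ref{main} the members of $\cX_j$ are pairwise orthogonal and together contain every irreducible character. The span of $\cX_j$ grows as $j$ decreases. The $2$-truncation of $\gamma$ is $\gamma$ itself, so $\cX_2$ consists of multiples of the distinct orbit characters.

\begin{Prop}\label{positive}
Let $U$ be orthogonal. Let $j=n$, or let $j=n-1$ and $U$ be of type $\fD_n$. Let $H$ be the group of those $h\in\widetilde U$ which preserve the form on $E_{\bar j}$, acting on $\fu$ by $z\mapsto h^Rzh$. Then $\cX_j$ and the images under $\cay$ of the $H$-orbits form a supercharacter theory of $U$.
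\end{Prop}
\begin{proof}
Fix $\chi_\Sigma\in\cX_j$. For $x=v+Z$, the average of $\theta(\mu_{v,y}(z))$ over the partners $y$ of $v$ is $\theta(\ell_v(z))$ if $z\in\fu_x$, and $0$ otherwise. So by \ref{cayley}, $\chi_\Sigma(\cay z)$ is a positive constant times
\[
\sum_{(v,y)}\theta(\mu_{v,y}(z)).
\]
The sum runs over the $v\in\hat X$ whose truncated Gram datum lies in $\Sigma$, and over their partners $y$. The group $H$ permutes these pairs, and $\mu_{v,y}(h^Rzh)=\mu_{hv,hy}(z)$. We claim that the forms $\mu_{v,y}$ occurring here make up a single $H$-orbit $\Omega_\Sigma\subseteq\fu^*$.

Take two pairs $(v,y)$ and $(v',y')$. For $g\in P$ we have $\mu_{v,y}=\mu_{vg,\tilde y}$, where $\tilde y_a=\alpha_a^{-1}\sum_b(g^{-1})_{ab}\alpha_by_b$ defines a partner of $vg$. So we may assume that $v$ and $v'$ have the same truncated Gram datum. Since $\cD$ is basic, we can extend $(v,y)$ to a triangular basis $f$ with $f_{m_a}=v_a$ and $f_{\bar i_a}=y_a$. Extend $(v',y')$ to $f'$ in the same way.

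We check that the admissible moves $(k,l)$ with $k,l\le\bar j$, as in the proof of \ref{witt}, do not change $\mu_{v,y}$.
\begin{itemize}
\item If $k=m_a$, then $zf_{\bar l}\in E_{i_a-1}$ is orthogonal to $y_a$.
\item If $k=\bar i_a$, then $i_a\ge j$. So $a=(n,n+1)$ in type $\fB_n$, and $a=(n-1,n)$ or $(n-1,n+1)$ in type $\fD_n$. In all cases $\bar l\le n+1$, and hence either $f_{\bar l}\in E_{\bar m_a}$ or $f_{\bar l}=v_a$. Either way $\la zv_a,f_{\bar l}\ra=0$ for $z\in\fu$.
\item For any other $k$, neither $v$ nor $y$ changes.
\end{itemize}
As in the proof of \ref{witt}, these moves can be chosen so that $\la f_k,f_l\ra=\la f'_k,f'_l\ra$ for all $k,l\le\bar j$. The map $f_k\mapsto f_k'$ then lies in $H$ and carries $\mu_{v,y}$ to $\mu_{v',y'}$. This proves the claim.

Thus $\chi_\Sigma\circ\cay$ is a positive multiple of $\sum_{\mu\in\Omega_\Sigma}\theta\circ\mu$. By orthogonality, different members of $\cX_j$ give different orbits. Every orbit occurs, because the regular character lies in the span of $\cX_j$ and corresponds to $\sum_{\mu\in\fu^*}\theta\circ\mu$. Each $h\in H$ has equally many fixed points on $\fu$ and on $\fu^*$, so $|\cX_j|$ is also the number of $H$-orbits on $\fu$. The functions $\chi_\Sigma\circ\cay$ are constant on these orbits, one of which is $\{0\}$. Their images are unions of conjugacy classes since $U\le H$.
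\end{proof}

One step further, the construction breaks down.

\begin{Prop}\label{negative}
Let $j=n-1$ in types $\fB_n,\fC_n$ and $j=n-2$ in type $\fD_n$, and suppose $j\ge2$. Then there are $\chi,\chi'\in\cX_j$ such that $\chi\overline{\chi'}$ is not a linear combination of orbit characters.
\end{Prop}
\begin{proof}
We construct a class function $\tau$ which is orthogonal to all orbit characters but not to $\chi\overline{\chi'}$. Put $r=j-2$. All basic pairs used below have every $\alpha_a=1$ and lie in rows greater than $r$. Their modules are inflated from the group induced by $U$ on $E_{N-r}/E_r$, which is the $p$-Sylow subgroup of type $\fB_3$, $\fC_3$ or $\fD_4$. We compute in this quotient, subtracting $r$ from all indices.

Let $M$ belong to $D=\{a,b\}$ with $a=(1,3)$ and $b=(2,4)$. There is only one Gram datum, so $M$ is an orbit module. Put $g=1+e_{ab}$ and $\tau(u)=\tr(T_g^{-1}u\mid M)$. On the basis $[e_3+se_2,\ e_4+te_3]$, $s,t\in\F_q$, the diagonal entries of $T_g^{-1}u$ vanish unless $u_{23}=0$ and $u_{34}=1$. In that case they are $\theta(u_{13}+su_{12}+u_{24}-s)$. Summing over $s$ and $t$ gives
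\begin{equation}\label{tau}
\tau(u)=\begin{cases}q^2\theta(u_{13}+u_{24})&\text{if }u\in Y,\\0&\text{otherwise,}\end{cases}
\qquad Y=\{u\mid u_{23}=0,\ u_{12}=u_{34}=1\}.
\end{equation}
Now $\tau$ is a linear combination of the irreducible constituents $\psi$ of $M$. So it is orthogonal to every orbit character other than that of $M$. By \ref{main}, part 3), the character of $M$ is a multiple of $\sum_\psi\psi(1)\psi$. Its inner product with $\tau$ is therefore a multiple of $\tau(1)=0$.

\smallskip
\emph{Types $\fB_3$ and $\fD_4$.} Let $\chi=\chi'$ be the orbit character for the single position $(1,\bar2)$ and the Gram datum $0$. Then $\chi(u)=\sum_v\theta((uv-v)_1)$, the sum running over the isotropic $v\in E^\circ_{\bar2}/E_1$ fixed by $u$.

Let $u\in Y$ and let $v$ occur in this sum. From $\la v,e_4\ra=\la uv,ue_4\ra=\la v,ue_4\ra$ we get $\la v,e_3\ra=-u_{24}$. For $t\in\F_q$, the map $v\mapsto v+te_3+tu_{24}e_2$ therefore permutes the isotropic fixed vectors. It adds $t(u_{13}+u_{24})$ to $(uv-v)_1$. Hence $\chi(u)=0$ unless $u_{13}+u_{24}=0$, and by \eqref{tau}
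\[
\la\chi\overline\chi,\tau\ra=\frac{q^2}{|U|}\sum_{u\in Y}|\chi(u)|^2 .
\]
It remains to find $u\in Y$ with $\chi(u)\ne0$. Let $W$ be the span of $e_3,\dots,e_{\bar3}$. Let $u'\in U$ stabilise $W$, fix the other basis vectors, and have $u'_{34}=1$. Put $u=(1+e_{12}-e_{\bar2\bar1})u'\in Y$. Its isotropic fixed vectors are the $e_{\bar2}+w-\frac12\la w,w\ra e_2$ with $w\in W$ and $u'w=w$. So $\chi(u)=\sum_w\theta(-\frac12\la w,w\ra)$. This is the Gauss sum of a quadratic form on a vector space of odd characteristic, and so it is nonzero.

\smallskip
\emph{Type $\fC_3$.} Let $\chi'$ belong to the single position $(2,5)$. Let $\chi$ be the orbit character for $\{(1,3),(2,5)\}$ whose one free Gram entry is $0$. The two modules have bases $[e_5+te_4]$ and $[e_3-te_2,\ e_5+te_4]$ respectively, where $t\in\F_q$.

For $u\in Y$, the equations $\la ue_3,ue_5\ra=\la ue_4,ue_5\ra=0$ give $u_{45}=0$ and $u_{35}=u_{24}$. So $u$ acts diagonally on both bases. With $Q(t)=t^2+2u_{24}t+u_{25}$ we find
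\[
\chi'(u)=\sum_t\theta(Q(t)),\qquad \chi(u)=\sum_t\theta(u_{13}-t+Q(t)).
\]
Completing squares shows that $|\chi'(u)|^2=q$ and $\chi(u)=\theta(u_{13}+u_{24}-\frac14)\chi'(u)$. Hence $\chi\overline{\chi'}\,\overline\tau$ has the constant value $q^3\theta(-\frac14)$ on $Y$, and $\la\chi\overline{\chi'},\tau\ra\ne0$.
\end{proof}

\begin{Theorem}\label{threshold}
Let $2\le j\le n$. Then $\cX_j$ is the set of supercharacters of a supercharacter theory of $U$ if and only if $j=n$, or $U$ is of type $\fD_n$ and $j=n-1$. In particular, for $n\ge2$ the orbit characters form a supercharacter theory if and only if $n=2$ or $U$ is of type $\fD_3$.
\end{Theorem}
\begin{proof}
In type $\fC_n$ each basic pair has only one $n$-truncation, so $\cX_n$ is the Andr\'e-Neto theory. The other listed cases are covered by \ref{positive}. For the remaining $j$, the span of $\cX_j$ contains the characters $\chi,\chi'$ of \ref{negative}, but not $\chi\overline{\chi'}$. The supercharacters of a supercharacter theory span all functions constant on the superclasses, and this space is closed under products and complex conjugation. So $\cX_j$ is not such a set. The last statement is the case $j=2$.
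\end{proof}

\begin{Remark}
Panov's superclasses come from a group $G^\circ\le\widetilde U$, acting on $\fu$ by congruence, which is described explicitly in \cite[\S2]{Panov}. In type $\fB_n$ it is the group $H$ of \ref{positive}, so $\cX_n$ is his theory. In type $\fD_n$ with $j=n-1$ we have $H\le G^\circ$, and $G^\circ$ also contains the matrices $1+se_{n-1,n+2}$. These add $2s$ to $\la v,v\ra$ for $v\in E^\circ_{n+2}$. So Panov's theory does not split the elementary characters at the positions $(i,n+2)$, $i\le n-2$. By \ref{main}, $\cX_{n-1}$ splits each of them into $q$ irreducible characters. Hence $\cX_{n-1}$ is strictly finer than his theory for all $n\ge3$.\hfill$\square$
\end{Remark}

Theorem \ref{threshold} does not classify the supercharacter theories obtained by grouping the orbit characters in other ways. Nor have we determined the homomorphisms between those orbit modules of \ref{allorbits} whose staircase does not come from a basic set. By \ref{main}, these modules are not needed to reach all irreducible characters of $U$.

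\end{document}
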